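# Random Utility with Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random utility model with independent, not necessarily identically distributed, utilities. Without independence, complete choice data are characterized by the Block–Marschak inequalities. We show that no comparable characterization exists under independence. On $n$ alternatives, the smallest characterization by polynomial sign conditions has total degree $2^{2^{\Theta(n)}}$. Testing the model is NP-hard in the size of the complete table of choice probabilities. Both lower bounds hold for strictly positive data that are known to satisfy random utility. The proof treats each alternative as an aggregate of underlying alternatives, so that $O(\log N)$ observed alternatives can encode a subset-sum problem with $N$ items.

## 1 Introduction

Applied models of discrete choice often assume that the utilities of different alternatives are independent. Logit and independent probit are the leading examples. When such a model fits poorly, the analyst would like to know whether the fault lies with the chosen distributions or with independence itself. This calls for the testable implications of the *independent random utility model*, which leaves the marginal distributions unrestricted.

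The model was studied alongside the general random utility model by Block and Marschak (1960) and Luce and Suppes (1965). For the general model, the characterization problem has a satisfying answer. When choices from all menus are observed, Falmagne (1978) shows that one linear inequality per choice probability is necessary and sufficient. For the independent model on a finite set, necessary conditions are known, as is the solution for binary choices among three alternatives. To our knowledge, it has remained open whether an analogue of Falmagne's theorem exists.

This paper shows that it does not. The obstacle is not missing data, since every menu is observed. Nor is it the nonlinearity of the model, since we allow polynomials of any degree and any logical combination of them.

Our terminology comes from the study of aggregation by Liao, Saito, and Sandroni (2025). They regard an observed alternative as an aggregate of unobserved underlying alternatives. By inserting these at chosen places in a ranking and adjusting their weights separately, they show that a few aggregates can generate doubly exponentially many behaviors. An alternative with a random utility is such an aggregate, with one underlying alternative for each value of the utility. We also insert underlying alternatives into a ranking, doing so repeatedly to hide exponentially many two-way switches inside a small set of alternatives.

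### 1.1 Preview of theoretical results

Theorem 3.1 is the main construction. Given positive integers $w_0,\dots,w_{N-1}$, it provides two populations on $O(\log N)$ alternatives, each with independent utilities. Mix them with weight $z/\sum_i w_i$ on the second. The resulting choices have an independent representation exactly when $z$ is the sum of some of the $w_i$.

Two conclusions follow. First, Theorem 3.2 shows that any polynomial characterization on $n\ge 13$ alternatives has total degree at least
$$2^{\lfloor (3/2)^{n-7}/10\rfloor}.$$
This bound is unconditional, and a doubly exponential size also suffices. For $n=30$, Falmagne's theorem uses about $1.6\times10^{10}$ linear inequalities, whereas independence requires total degree above $10^{337}$.

Second, Theorem 3.3 shows that testing independence is NP-hard when the input lists every choice probability. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, even an infinite family of axioms cannot characterize the model if its violations can be verified efficiently.

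These results concern exact characterization. Section 4 shows that an approximate test needs only a few underlying alternatives per aggregate.

### 1.2 Related Literature

The closest work concerns the independent model itself. Sattath and Tversky (1976) show that it implies $\rho(D\cup E,a)\ge\rho(D,a)\rho(E,a)$ when $D\cap E=\{a\}$. Our Lemma A.4 rests on a weighted form of the association inequality behind their result. Trybuła (1961) and Suck (2002) characterize binary choices among three alternatives. Vuksanovic and Hildebrand (2021) note that, from four alternatives on, no complete characterization is known even for the comparisons along a single cycle. Abels and Vinberg (2019) relate such comparisons to nilpotent semigroups, and our description of independent utilities by monotone paths is a version of that viewpoint.

A second line of work concerns computation. Testing general random utility is NP-hard when only some menus are observed; see Chang, Saito, and Zhu (2026). By Falmagne's theorem, that hardness disappears with complete data. Ours does not. This is why our reduction must use only logarithmically many alternatives and must specify the choices from every menu.

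From Liao, Saito, and Sandroni (2025) we take the aggregation framework. Our construction of rulers resembles the insertion device in the proof of their Theorem 3.1, and our blocks resemble their non-overlapping alternatives. Section 4 asks the questions that their Theorems 3.3 and 3.4 answer for aggregation. They do not study independent utilities. In their model the composition of an aggregate may vary with the menu. Here it may not, so the flexibility has to come from elsewhere.

Several standard tools are borrowed. Applying Carathéodory's theorem to one independent source at a time appears in Rosset, Gisin, and Wolfe (2018). Bounding the size of a formula by counting isolated points on a line follows Davenport and Heintz (1988). The small squares in Lemma A.3 are the commutator moves of Chow (1939).

## 2 Setup

Let $A$ be a set of $n\ge2$ alternatives. For a vector $u$ and a set $S$ of coordinates, write $u^S=\prod_{b\in S}u_b$. We write $|v|$ for the maximum norm of a vector $v$.

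### 2.1 Datasets and rationalities

A *stochastic choice function* $\rho$ assigns a probability distribution $\rho(D,\cdot)$ on $D$ to every nonempty $D\subseteq A$. It has $n2^{n-1}$ entries. It is *strictly positive* if all of them are positive.

**Definition 2.1.** A stochastic choice function $\rho$ is *RU-rational* if there are real random variables $(U_a)_{a\in A}$, with $\Pr(U_a=U_b)=0$ for $a\neq b$, such that
$$\rho(D,a)=\Pr(U_a>U_b\text{ for all }b\in D\setminus a)\qquad\text{for all }a\in D\subseteq A.$$
It is *IRU-rational* if the variables can be chosen independent.

The RU-rational functions form a convex set. The IRU-rational functions do not.

**Example 2.1 (A switch).** Let $A=\{1,2,3,4\}$. From worst to best, a share $q$ of consumers have the ranking $3,4,1,2$, and the rest have the ranking $1,2,3,4$. In any representation, $U_1<U_2$ and $U_3<U_4$ almost surely. The event $U_1>U_4$ therefore implies $U_2>U_3$, and both have probability $q$. With independent utilities these two events are independent, so $q=q^2$. Thus the data are IRU-rational only when $q\in\{0,1\}$.

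### 2.2 Aggregates and staircases

**Lemma 2.1.** *Every IRU-rational $\rho$ has an independent representation in which each $U_a$ takes at most $(n-1)2^{n-2}+1$ values.*

We call the values of $U_a$ the *underlying alternatives* of the aggregate $a$. All underlying alternatives lie in one fixed ranking, and each aggregate draws one of its own, independently of the others.

It is convenient to record such a representation as a path. Start at $\mathbf 0\in[0,1]^A$ and read the underlying alternatives from worst to best. For each one, increase the coordinate of its aggregate by its probability. The result is a *staircase* $\gamma$: a path from $\mathbf 0$ to $\mathbf 1$ made of finitely many *moves*, each increasing one coordinate. During a move of $a$, the coordinate $u_b$ is the probability that $b$ draws something worse. Hence $\gamma$ generates the choice function
$$\rho_\gamma(D,a)=\int_\gamma u^{D\setminus a}\,du_a .$$
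Every staircase arises in this way. By Lemma 2.1, $\rho$ is IRU-rational if and only if $\rho=\rho_\gamma$ for some staircase $\gamma$.

We identify staircases that trace the same curve. The projection of $\gamma$ onto the coordinates in $B\subseteq A$ generates the restriction of $\rho_\gamma$ to menus within $B$.

## 3 Characterization

In this section we determine how complicated a characterization of IRU-rationality must be. Everything follows from one theorem.

**Theorem 3.1.** *Let $w_0,\dots,w_{N-1}$ be positive integers with sum $\bar w$, and let $n\ge 7+\log_{3/2}(10N)$. There are strictly positive stochastic choice functions $(\pi_z)_{z\in[0,\bar w]}$ on $n$ alternatives, affine in $z$, such that:*

*(i) every $\pi_z$ is RU-rational;*

*(ii) $\pi_z$ is IRU-rational if and only if $z=\sum_{i\in I}w_i$ for some $I\subseteq\{0,\dots,N-1\}$;*

*(iii) for integer $z$, the entries of $\pi_z$ are rational numbers, computable in time polynomial in $2^n$ and the binary length of $(w_i)_i$.*

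The proof is in the appendix. It has three parts.

First, we build a *ruler*: a long staircase on few aggregates that is uniquely determined by its choice probabilities. Each new aggregate has its underlying alternatives inserted at every other gap of the current ranking. This multiplies the length by at least $3/2$.

Second, we place many small copies of Example 2.1 along the ruler, all using the same four additional aggregates. Each copy is a switch with two states.

Third, we hide the states of the switches. The data reveal only weighted sums of the behavior along the ruler, with weights that are affine on each of its moves. At the midpoint of every move we put a flexible block of the same four aggregates. These blocks can offset the switches in every weighted sum except one, whose weights vanish at all the midpoints. That remaining sum is the subset-sum equation. The main difficulty is to show that *every* independent representation of the data has essentially this form.

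### 3.1 Polynomial characterizations

**Definition 3.1.** A *polynomial characterization* on $n$ alternatives is a finite list of real polynomials in the entries of $\rho$ whose signs determine whether $\rho$ is IRU-rational. Its *size* is the sum of their degrees.

The rule that maps signs to a verdict is unrestricted. The definition therefore covers systems of linear or multiplicative inequalities, as well as conditions with minima and case distinctions such as Trybuła's.

**Theorem 3.2.** *For $n\ge13$, every polynomial characterization has size at least $2^{\lfloor(3/2)^{n-7}/10\rfloor}$, even if it is required to be correct only on strictly positive RU-rational functions. There is a polynomial characterization of size $2^{2^{O(n)}}$.*

**Remark 3.1.** The doubly exponential bound is a feature of data on large menus. With binary menus only, the proof of Lemma 2.1 gives $n$ values per alternative. The proof of the upper bound then gives size $2^{n^{O(1)}}$. Thus complete data, which make general random utility easy to describe, make independence much harder to describe.

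### 3.2 Complexity of testing

A long list of axioms may still be useful if a violated axiom is easy to exhibit. The next theorem addresses this possibility.

**Theorem 3.3.** *Given all $n2^{n-1}$ entries of $\rho$ as rational numbers, deciding whether $\rho$ is IRU-rational is NP-hard. This remains true for strictly positive RU-rational inputs. The problem reduces in polynomial time to the existential theory of the reals, and so lies in PSPACE.*

**Corollary 3.1.** *Unless $\mathrm{NP}=\mathrm{coNP}$, there is no set of necessary and sufficient conditions for IRU-rationality whose violations have certificates that can be checked in time polynomial in the size of the complete data.*

Indeed, such certificates would put an NP-hard problem in coNP.

## 4 How many underlying alternatives?

Lemma 2.1 shows that enlarging the aggregates eventually stops adding new behavior. The threshold is exponential.

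**Proposition 4.1.** *Every IRU-rational function has a representation with at most $n^22^{n-2}$ underlying alternatives in total. Some require at least $(3/2)^{n-1}$.*

Far fewer are needed for an approximation.

**Proposition 4.2.** *For every IRU-rational $\rho$ and integer $k\ge1$, there is an IRU-rational $\rho'$ with $k$ equally likely underlying alternatives per aggregate such that $|\rho-\rho'|\le n/(2k)$.*

Fix $\varepsilon\in(0,1)$ and take $k=\lceil n/(2\varepsilon)\rceil$. One can enumerate the at most $n^{nk}$ such representations and accept if one lies within $\varepsilon$ of the data. This test accepts every IRU-rational function and rejects every function farther than $\varepsilon$ from the model. For fixed $\varepsilon$, its running time is quasi-polynomial in the size of the data. There is no conflict with Theorem 3.3, whose instances must be distinguished at exponentially fine precision.

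## 5 Summary

Independent random utility has no characterization of the kind that Falmagne obtained for general random utility. Its smallest polynomial characterization has size $2^{2^{\Theta(n)}}$, and testing it on complete data is NP-hard. Both facts come from a line segment of RU-rational data on which the independent points are the subset sums of an exponentially long list of integers.

We have not determined the constant in the top exponent, nor whether the test is complete for the existential theory of the reals. Our results also leave room for simple characterizations on small sets of alternatives or under restrictions on the marginal distributions.

## A Proofs

### A.1 Proof of Lemma 2.1

Fix $a$ and the distributions of the other utilities. The $(n-1)2^{n-2}$ numbers $\rho(D,b)$ with $a\in D$ and $b\in D\setminus a$ are the coordinates of $\mathbb E\,F(U_a)$, for a bounded measurable $F$ that does not depend on the distribution of $U_a$.

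Almost surely, $U_a$ is not an atom of any other $U_b$. The mean of a bounded random vector lies in the convex hull of the values it takes on any event of probability one. By Carathéodory's theorem, we may therefore replace $U_a$ by a variable with at most $(n-1)2^{n-2}+1$ values, keeping $\mathbb E\,F(U_a)$ and creating no ties. The entries $\rho(D,a)$ are preserved because probabilities sum to one. Menus without $a$ are unaffected. Repeat for each $a$. ∎

### A.2 Lemmas for Theorem 3.1

#### A.2.1 Rulers

Let $\sigma$ be a staircase on a set $B$ with $L$ moves, consecutive moves being in different directions. Parametrize it by $s\in[0,L]$, traversing one move affinely on each interval $[j,j+1]$. Let $\mathcal G$ be the space of continuous functions on $[0,L]$ that are affine on each such interval. If $G=\sum_{S\subseteq B}G_Su^S$ is a multilinear polynomial, then $G\circ\sigma\in\mathcal G$.

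We call $\sigma$ a *ruler* if:

- **(R1)** no other staircase on $B$ generates $\rho_\sigma$;
- **(R2)** every $g\in\mathcal G$ equals $G\circ\sigma$ for some multilinear $G$.

Condition (R2) says that multilinear polynomials can take arbitrary values at the corners $\sigma(0),\dots,\sigma(L)$.

Let $Q$ be disjoint from $B$, and let $\gamma$ be a staircase on $B\cup Q$ with projection $\sigma$. Each point of $\gamma$ has a *position* $s\in[0,L]$, which stays fixed during moves in $Q$. For $g\in\mathcal G$ and $a\in T\subseteq Q$, define
$$M_\gamma(g)_{T,a}=\int_\gamma g(s)\,u^{T\setminus a}\,du_a .$$
If $g=G\circ\sigma$, then
$$M_\gamma(g)_{T,a}=\sum_{S\subseteq B}G_S\,\rho_\gamma(S\cup T,a).\tag{1}$$
For nonempty $T\subseteq Q$, the product rule gives
$$\int_\gamma u^T\,dg(s)=g(L)-\sum_{a\in T}M_\gamma(g)_{T,a}.\tag{2}$$

**Lemma A.1.** *If $1\le L\le(3/2)^{k-1}$, there is a ruler with exactly $L$ moves on at most $k$ alternatives. Its corners are rational and computable in time polynomial in $L$.*

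*Proof.* A single move on one alternative is a ruler. Given a ruler $\sigma$ with $L$ moves, choose $1\le r\le\lfloor L/2\rfloor+1$ and let $J=\{0,2,\dots,2r-2\}$. Add an alternative $a$, with a move of length $1/r$ at each position in $J$. Call the result $\sigma'$. It has $L+r$ moves, and we claim that it is a ruler.

Suppose $\gamma$ generates $\rho_{\sigma'}$. Its projection is $\sigma$, by (R1). By (R2) and (1), the integral $\int g(s)\,du_a$ is the same for $\gamma$ and $\sigma'$, for every $g\in\mathcal G$. Take $g$ equal to $0$ on $J$ and to $1$ at the other integers. Since $J$ contains no consecutive integers, $g$ is positive outside $J$. Thus $\gamma$ moves $a$ only at positions in $J$. Taking $g$ equal to $1$ at one integer and $0$ at the others shows that each of these moves has length $1/r$. Hence $\gamma=\sigma'$.

At most two corners of $\sigma'$ lie over each corner of $\sigma$, and they have different $a$-coordinates. By (R2) for $\sigma$, a polynomial $G+u_aG'$ can take arbitrary values at all of them. This proves the claim.

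The largest $r$ multiplies the number of moves by more than $3/2$. Use it at every step except the last, where $r$ is chosen to reach the required length. ∎

**Lemma A.2.** *Let $\sigma$ be a ruler, and let $\gamma_0$ be a staircase on $B\cup Q$ with projection $\sigma$. Let $\rho(T,a)=\rho_{\gamma_0}(T,a)+v_{T,a}$ for $a\in T\subseteq Q$, and let $\rho=\rho_{\gamma_0}$ on all other menus. A staircase $\gamma$ generates $\rho$ if and only if its projection is $\sigma$ and*
$$M_\gamma(g)=M_{\gamma_0}(g)+g(0)\,v\qquad\text{for all }g\in\mathcal G.\tag{3}$$

*Proof.* Necessity follows from (R1), (R2) and (1), because $G_\emptyset=g(0)$.

For sufficiency, menus within $B$ are determined by $\sigma$. Let $S\subseteq B$ and $\emptyset\ne T\subseteq Q$. For $a\in T$, we have $\rho_\gamma(S\cup T,a)=M_\gamma(\sigma^S)_{T,a}$. The value $\sigma^S(0)$ is $1$ if $S=\emptyset$ and $0$ otherwise, so (3) gives the required entry. For $b\in S$, we have $\rho_\gamma(S\cup T,b)=\int_\gamma u^T\,dh$, where $h(s)=\int_0^s\sigma^{S\setminus b}\,d\sigma_b$. Since $h\in\mathcal G$ and $h(0)=0$, equations (2) and (3) show that this entry is the same as for $\gamma_0$. ∎

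#### A.2.2 Flexible blocks

From now on, $Q=\{1,2,3,4\}$. A *block from $y$ to $y'$* is a finite sequence of moves in $[0,1]^Q$ leading from $y\mathbf1$ to $y'\mathbf1$. The *tally* of a block $\delta$ is the vector
$$\omega(\delta)_{T,a}=\int_\delta u^{T\setminus a}\,du_a\qquad(a\in T\subseteq Q).$$
The sum $\sum_{a\in T}\omega(\delta)_{T,a}$ depends only on the endpoints. Hence the tallies of two blocks with the same endpoints differ by an element of
$$Z=\Big\{v:\ \sum_{a\in T}v_{T,a}=0\text{ for all }T\Big\}.$$

**Lemma A.3.** *There are a rational $\kappa\in(0,1]$ and a block $\delta^*$ from $0$ to $1$, with rational corners, having the following property. For $0\le y<y'\le1$, let $\delta^*[y,y']$ be the image of $\delta^*$ under $u\mapsto y\mathbf1+(y'-y)u$. If $v\in Z$ and $|v|\le\kappa(y'-y)^4$, then some block from $y$ to $y'$ has tally $\omega(\delta^*[y,y'])+v$.*

*Proof.* Choose one rational point $p$ in each of the $24$ boxes $\big(\frac{i-1}{24},\frac i{24}\big)^4$, and assign four of the points to each pair $\{a,b\}\subseteq Q$. Write $\{c,d\}=Q\setminus\{a,b\}$. We can make the four vectors $(1,p_c,p_d,p_cp_d)$ of each pair linearly independent, because a nonzero polynomial does not vanish at all rational points of a box.

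Fix a small rational $\xi>0$. From a point $p$ assigned to $\{a,b\}$, move $a$ by $(1-\theta)\xi$, then $b$ by $\xi$, then $a$ by $\theta\xi$. The endpoint of this detour does not depend on $\theta\in[0,1]$. Join the $24$ detours by fixed rational moves into a block from $0$ to $1$.

The tally is affine in the $24$ parameters $\theta$. With $e_{T,a}$ denoting unit vectors, its derivative in the parameter at $p$ is
$$\xi^2\sum_{T\supseteq\{a,b\}}p^{T\setminus\{a,b\}}\,(e_{T,a}-e_{T,b}).$$
By the choice of the points, these derivatives span every $e_{T,a}-e_{T,b}$, and hence span $Z$. Let $\delta^*$ be the block with all parameters equal to $1/2$. Then, for some rational $\kappa\in(0,1]$, every $\omega(\delta^*)+v$ with $v\in Z$ and $|v|\le8\kappa$ is a tally.

Now put $\Delta=y'-y$. The substitution $u\mapsto y\mathbf 1+\Delta u$ acts linearly on tallies:
$$\omega_{T,a}\ \longmapsto\ \sum_{a\in T'\subseteq T}y^{|T|-|T'|}\Delta^{|T'|}\,\omega_{T',a}.$$
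This map preserves $Z$. Its inverse comes from the inverse substitution and has coefficients $(-y)^{|T|-|T'|}\Delta^{-|T|}$. Each row has at most eight terms, so the inverse has norm at most $8\Delta^{-4}$. ∎

#### A.2.3 Locating the blocks

The next lemma shows that the data determine where the blocks lie, up to one harmless exception. Statements about step functions ignore finitely many points.

**Lemma A.4.** *Let $Y$ be a nondecreasing step function on $(0,1)$ with two or three values, the lowest being $y_-$ and the highest $y_+$. Let $(f_a)_{a\in Q}$ be nondecreasing step functions with $\int f^T=\int Y^{|T|}$ for all $T\subseteq Q$.*

*(a) If all $f_a\ge y_-$, then all $\sup f_a\ge y_+$. If all $f_a\le y_+$, then all $\inf f_a\le y_-$.*

*(b) Suppose $y_-\le f_a\le y_+$ for all $a$. Then $f_a=Y$ wherever $Y\in\{y_-,y_+\}$. On the interval where $Y$ takes a middle value $y$, if there is one, every $f_a$ has mean $y$ and at most one $f_a$ is nonconstant.*

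*Proof.* The hypothesis says that $\int G(f_1,\dots,f_4)=\int G(Y,Y,Y,Y)$ for all multilinear $G$. It is invariant under a common affine change of values, so assume $y_-=0$ and $y_+=1$. Let $Y$ equal $y\in(0,1)$ on a set of length $p\ge0$, and $1$ on a set of length $p_+>0$.

For $\varphi\ge0$, Chebyshev's identity states that
$$\int\varphi\int\varphi f_cf_d-\int\varphi f_c\int\varphi f_d=\frac12\iint\varphi(s)\varphi(s')\big(f_c(s)-f_c(s')\big)\big(f_d(s)-f_d(s')\big).\tag{4}$$
The right side is nonnegative. If it is zero and $\varphi$ is positive on an interval, then $f_c$ or $f_d$ is constant on that interval.

(a) Suppose $h=\sup f_b<1$. Write $Q=\{a,b,c,d\}$ and take $\varphi=f_a(h-f_b)\ge0$. Set $\nu_1=py(h-y)$ and $\nu_2=p_+(h-1)<0$. Since $\int\varphi=\nu_1+\nu_2\ge0$, we have $\nu_1>0$. But the left side of (4) equals $\nu_1\nu_2(1-y)^2<0$, a contradiction. The second claim follows by replacing each $f(s)$, and $Y$, by $1-f(1-s)$.

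(b) Define $\alpha_a\le\beta_a$ so that $f_a=0$ before $\alpha_a$, $f_a=1$ after $\beta_a$, and $0<f_a<1$ in between.

If $p=0$, then $\int f_a(1-f_b)=0$, so $\beta_b\le\alpha_a$ for all $a\ne b$. All these numbers therefore coincide, and the equality of means gives $f_a=Y$.

Let $p>0$. Choose $a$ with the smallest $\alpha_a$, and then $b\ne a$ with the largest $\beta_b$. Put $\alpha=\alpha_a$, $\beta=\beta_b$ and $\varphi=f_a(1-f_b)$. Then $\int\varphi=py(1-y)>0$, and $\varphi$ is positive exactly on $(\alpha,\beta)$. The left side of (4) is zero. So one of the other two functions, say $f_c$, is constant on $(\alpha,\beta)$, with value $\int\varphi f_c/\int\varphi=y$. By the choice of $a$ and $b$, all four functions vanish before $\alpha$, and $f_b=f_c=1$ after $\beta$.

For every $i\ne c$, we have $\int f_i(1-f_c)=py(1-y)$. Also $\int f_c(1-f_b)=py(1-y)$. These equations give
$$\int_\alpha^\beta f_i=py\quad(i\neq c),\qquad\int_\alpha^\beta(1-f_b)=p(1-y).$$
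Taking $i=b$ and adding yields $\beta-\alpha=p$. Since $\int f_c=py+p_+$, we get $1-\beta=p_+$, so $f_c=Y$. Since $\int f_i=py+p_+$, every $f_i$ equals $1$ after $\beta$.

Finally, for $i\ne j$ we have $\int_\alpha^\beta f_if_j=\int Y^2-p_+=py^2$. Thus $f_i$ and $f_j$ have zero covariance on $(\alpha,\beta)$. By (4), one of them is constant there. ∎

#### A.2.4 Weights of the switches

Write $w(I)=\sum_{i\in I}w_i$ and $H=5N$.

**Lemma A.5.** *There are positive integers $W_0,\dots,W_{H-1}$, computable in polynomial time, and vectors $\varepsilon^I\in\{0,1\}^H$ for $I\subseteq\{0,\dots,N-1\}$, such that:*

*(a) $\sum_t(\varepsilon^I_t-\varepsilon^\emptyset_t)W_t\,p(t)=w(I)\,p(0)$ for every polynomial $p$ of degree at most two;*

*(b) if $\varepsilon\in\{0,1\}^H$ and $z=\sum_t(\varepsilon_t-\varepsilon_t^\emptyset)W_t$ lies in $[0,\bar w]$, then $z=w(I)$ for some $I$.*

*Proof.* Let $(c_0,\dots,c_4)=(1,5,9,7,2)$. For $\tau=5i$, let
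$$(d_{i0},\dots,d_{i4})=\Big(\tfrac{(\tau+1)(\tau+2)}2,\ \tau(\tau+2),\ \tfrac{\tau(\tau+1)}2,\ 0,\ 0\Big).$$
For $p$ of degree at most two, direct calculation and Lagrange interpolation give
$$\sum_j(-1)^jc_j\,p(\tau+j)=0,\qquad\sum_j(-1)^jd_{ij}\,p(\tau+j)=p(0).$$
Put $K=1+\sum_iw_i\big(1+\sum_jd_{ij}\big)$ and $W_{5i+j}=K\,13^ic_j+w_id_{ij}$. Let $\varepsilon^I_{5i+j}=1$ exactly when $i\in I$ and $j$ is even, or $i\notin I$ and $j$ is odd. Part (a) follows.

For (b), set $r_i=\sum_j\varepsilon_{5i+j}c_j-12\in[-12,12]$. Then $z=K\sum_i13^ir_i+R$, where $|R|\le\sum_{i,j}w_id_{ij}$. Since $|z-R|<K$, we have $\sum_i13^ir_i=0$. Reducing modulo $13$ repeatedly shows that every $r_i$ is zero. The only subsets of $\{1,5,9,7,2\}$ with sum $12$ are $\{1,9,2\}$ and $\{5,7\}$. Hence $\varepsilon=\varepsilon^I$ for some $I$, and (a) with $p=1$ gives $z=w(I)$. ∎

#### A.2.5 Strict positivity

Given $\rho$ on $A$, define $\rho^+$ on $A\cup\{o,o'\}$ as follows. For a menu $D\cup F$ with $D\subseteq A$ and $F\subseteq\{o,o'\}$, draw a uniformly random subset $S\subseteq D$. If $S\ne\emptyset$, choose according to $\rho(S,\cdot)$. Otherwise choose uniformly from $F$, or from $D$ if $F$ is empty. The function $\rho^+$ is strictly positive and affine in $\rho$.

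**Lemma A.6.** *The function $\rho^+$ is IRU-rational if and only if $\rho$ is.*

*Proof.* Represent $\rho$ by independent utilities exceeding $2$. Independently, with probability $1/2$, replace each by a uniform draw from $(0,1)$. Give $o$ and $o'$ independent uniform utilities on $(1,2)$. This represents $\rho^+$.

Conversely, take a finite independent representation of $\rho^+$. For $a\in A$,
$$\Pr(U_{o'}<U_a<U_o)=\rho^+(\{a,o'\},a)-\rho^+(\{a,o,o'\},a)=0,$$
and likewise with $o$ and $o'$ exchanged. By independence, each value of $U_a$ is either above all values of $U_o$ and $U_{o'}$, or below all of them. The first case has probability $\rho^+(\{a,o\},a)=1/2$.

Condition each $U_a$ on the first case. The conditioned utilities are independent; let $\rho'$ be their choice function. Then
$$\rho^+(D\cup\{o\},a)=2^{-|D|}\sum_{a\in S\subseteq D}\rho'(S,a).$$
The same formula holds for $\rho$ by definition, so $\rho'=\rho$ by induction on $|D|$. ∎

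### A.3 Proof of Theorem 3.1

**Step 1: Construction.** Let $L=2H=10N$. By Lemma A.1, there is a ruler $\sigma$ with $L$ moves on a set $B$ of at most $n-6$ alternatives. Let $\ell\in\mathcal G$ be given by $\ell(j)=(-1)^j$ at the integers. It vanishes at every midpoint $j+\frac12$. For $0\le t<H$, set
$$y_t=\frac tH,\qquad m=\frac{\kappa}{2H(4H)^4},\qquad\eta=\frac1{1+\sum_{t'}W_{t'}},\qquad s_t=2t+\frac{1-\eta W_t}2,$$
and put $y_H=1$. Then $2t<s_t<2t+\frac12$ and $\ell(s_t)=\eta W_t$.

*Switch $t$* is a block from $y_t$ to $y_t+m$ with one move for each element of $Q$. The order of the moves is $1,2,3,4$ in state $0$, and $3,4,1,2$ in state $1$. In either state, the $(T,a)$ entry of its tally is
$$m\prod_{b\in T\setminus a}\big(y_t+m\cdot\mathbb 1[b\text{ precedes }a]\big)\in[0,m].$$
Let $V(t)\in Z$ be the tally in state $1$ minus the tally in state $0$. Then $|V(t)|\le m$. The leading terms in $y_t$ cancel, so each entry of $V(t)$ is a polynomial in $t$ of degree at most two.

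Build a staircase $\gamma_0$ on $B\cup Q$ by following $\sigma$ and inserting three blocks for each $t$:

| Position | Block |
|---|---|
| $s_t$ | switch $t$, in state $\varepsilon_t^\emptyset$ |
| $2t+\frac12$ | $\delta^*[\,y_t+m,\ y_t+\frac1{2H}\,]$ |
| $2t+\frac32$ | $\delta^*[\,y_t+\frac1{2H},\ y_{t+1}\,]$ |

The blocks at the midpoints have width at least $1/(4H)$. For $z\in[0,\bar w]$, define $\rho_z(T,a)=\rho_{\gamma_0}(T,a)+z\eta V(0)_{T,a}$ for $a\in T\subseteq Q$. Let $\rho_z=\rho_{\gamma_0}$ on all other menus. By Lemma A.2, a staircase $\gamma$ generates $\rho_z$ if and only if its projection is $\sigma$ and
$$M_\gamma(g)=M_{\gamma_0}(g)+g(0)\,z\eta V(0)\qquad\text{for all }g\in\mathcal G.\tag{5}$$

**Step 2: If $z=w(I)$, then $\rho_z$ is IRU-rational.** For $g\in\mathcal G$, the function $\tilde g=g-g(0)\ell$ satisfies $\tilde g(0)=0$ and $\tilde g(j+1)=2g(j+\frac12)-\tilde g(j)$. Solving this recursion and interpolating gives
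$$g(s)=g(0)\ell(s)+\sum_{j=0}^{L-1}\chi_j(s)\,g(j+\tfrac12),\tag{6}$$
where the coefficients $\chi_j(s)\in[-2,2]$ do not depend on $g$.

Put $\zeta_t=\varepsilon_t^I-\varepsilon_t^\emptyset$ and $v_j=-\sum_t\zeta_t\chi_j(s_t)V(t)$. Then $v_j\in Z$ and $|v_j|\le2Hm=\kappa(4H)^{-4}$. Obtain $\gamma$ from $\gamma_0$ by setting switch $t$ to state $\varepsilon_t^I$, and by using Lemma A.3 to add $v_j$ to the tally of the block at $j+\frac12$. By (6) and Lemma A.5(a),
$$\begin{aligned}
M_\gamma(g)-M_{\gamma_0}(g)&=\sum_t\zeta_t\,g(s_t)V(t)+\sum_jg(j+\tfrac12)\,v_j\\
&=g(0)\sum_t\zeta_t\,\eta W_tV(t)=g(0)\,w(I)\,\eta V(0).
\end{aligned}$$
This is (5). In particular, $\rho_0$ and $\rho_{\bar w}$ are IRU-rational. Every $\rho_z$ is a convex combination of the two, and so is an RU-rational stochastic choice function.

In Steps 3–5, suppose that a staircase $\gamma$ generates $\rho_z$.

**Step 3: Location of the moves of $\gamma$.** For $a\in Q$, let $f_a(s)$ be the value of $u_a$ when $\gamma$ is at position $s$. This is a nondecreasing step function, whose jumps are the moves of $a$. For $\gamma_0$, the four corresponding functions equal a single step function $Y$.

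Apply (2) and (5) to $g(s)=\min\{1,\max\{0,s-j\}\}$. Since $g(0)=0$, we obtain
$$\int_j^{j+1}f^T\,ds=\int_j^{j+1}Y^{|T|}\,ds\qquad\text{for all }T\subseteq Q\text{ and }0\le j<L.$$
On each of these intervals $Y$ takes two or three values. Its highest value on one interval is its lowest value on the next.

On $(0,1)$ the lowest value of $Y$ is $0$, so all $f_a$ are at least this value. By Lemma A.4(a), each $f_a$ reaches the highest value of $Y$ on $(0,1)$. By monotonicity, all $f_a$ are then at least the lowest value of $Y$ on $(1,2)$, and so on. The symmetric induction, starting from $(L-1,L)$, gives the upper bounds.

Lemma A.4(b) therefore applies on every interval. It shows that $f_a=Y$ outside the intervals $J_t=(s_t,2t+\frac12)$. On $J_t$, each $f_a$ has mean $y_t+m$, and at most one $f_a$ is nonconstant.

**Step 4: A formula for pairs.** Fix $t$ and write $y=y_t+m$. Project $\gamma$ onto $Q$, truncate every coordinate to $[y_t,y]$, and rescale this interval to $[0,1]$. The result is a staircase $\gamma^t$ on $Q$. For $a\ne b$, let $q_t(a,b)=\rho_{\gamma^t}(\{a,b\},a)$. We claim that
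$$M_\gamma(\ell)_{\{a,b\},a}=\sum_t\eta W_t\big(my_t+m^2q_t(a,b)\big).\tag{7}$$

By Step 3, all moves in $Q$ occur at positions in the intervals $[s_t,2t+\frac12]$ or at the points $2t+\frac32$. At the latter, $\ell=0$. Over the moves at positions in $[s_t,2t+\frac12]$, write
$$\int\ell\,u_b\,du_a=y\int\ell\,du_a-\int\ell\,(y-u_b)\,du_a .$$
By integration by parts on $[2t,2t+1]$, the integral $\int\ell\,du_a$ depends only on the end values and the mean of $f_a$ there. These agree with those of $Y$, so it equals $\eta W_tm$.

In the last integral, moves at $2t+\frac12$ contribute nothing, because $\ell=0$ there. If $a$ moves at a position in $J_t$, then $f_a$ is the nonconstant function, so $u_b=y$ and the contribution is again zero. Only moves at position $s_t$ remain.

During the moves at $s_t$, all four coordinates lie in $[y_t,y]$, since each $f_a$ is nondecreasing with mean $y$ on $J_t$. After these moves, at most one coordinate is below $y$. So any later move of $a$ in $\gamma^t$ occurs when the coordinate of $b$ is already $1$. Therefore
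$$\int_{\text{moves at }s_t}(y-u_b)\,du_a=m^2\int_{\gamma^t}(1-u_b)\,du_a=m^2\big(1-q_t(a,b)\big).$$
The total contribution is $\eta W_t\big(ym-m^2(1-q_t(a,b))\big)$, which proves (7).

**Step 5: $z$ is a subset sum.** Formula (7) also holds for $\gamma_0$. In that case $q_t(a,b)$ is the indicator that $b$ precedes $a$ in state $\varepsilon_t^\emptyset$. The entry $V(0)_{\{a,b\},a}$ is $0$ for $(a,b)=(1,2),(3,4)$, and is $m^2$ for $(a,b)=(1,4),(2,3)$. Thus (5) with $g=\ell$ gives
$$\sum_tW_tq_t(1,2)=\sum_tW_tq_t(3,4)=0,\qquad\sum_tW_tq_t(1,4)=\sum_tW_tq_t(2,3)=z+\sum_tW_t\varepsilon_t^\emptyset .$$
By the first equations, the independent utilities described by each $\gamma^t$ satisfy $U_1<U_2$ and $U_3<U_4$ almost surely. Hence $U_1>U_4$ implies $U_2>U_3$, and $q_t(1,4)\le q_t(2,3)$. The second equations force equality for every $t$.

As in Example 2.1, the common value $\varepsilon_t$ satisfies $\varepsilon_t=\varepsilon_t^2$. So $\varepsilon\in\{0,1\}^H$ and $z=\sum_t(\varepsilon_t-\varepsilon_t^\emptyset)W_t$. Lemma A.5(b) gives $z=w(I)$ for some $I$.

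**Step 6: Completion.** If $|B\cup Q|<n-2$, add alternatives ranked below all the others in a fixed order. This extension is affine and does not affect IRU-rationality. Now set $\pi_z=\rho_z^+$. The family is strictly positive and affine in $z$. Lemma A.6 and Steps 2–5 give (ii). Part (i) follows because $\pi_0$ and $\pi_{\bar w}$ are IRU-rational.

For (iii), note that $\kappa$ and $\delta^*$ are absolute constants. The staircase $\gamma_0$ has $O(N)$ moves, and its corners are rational numbers of polynomial length. Each entry of $\rho_{\gamma_0}$ is a sum of $O(N)$ products of at most $n$ such numbers. Each entry of $\pi_z$ is then a sum of at most $2^n$ explicit terms. ∎

### A.4 Proofs of Theorems 3.2 and 3.3

**Lower bound on size.** Let $N=\lfloor(3/2)^{n-7}/10\rfloor\ge1$, and apply Theorem 3.1 with $w_i=2^i$. For $z\in[0,2^N-1]$, the function $\pi_z$ is IRU-rational exactly when $z$ is an integer.

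Restrict the polynomials of a characterization to this line, and discard those that vanish identically. Each of the $2^N$ integers must be a root of a remaining polynomial. Otherwise all signs would be constant near that integer, although the verdict is not. Hence the degrees sum to at least $2^N$.

**NP-hardness.** Deciding whether an integer $z\in[0,\bar w]$ is a subset sum of given positive integers is NP-complete (Karp, 1972). Take $n=7+\lceil\log_{3/2}(10N)\rceil$, so that $2^n$ is polynomial in $N$. By Theorem 3.1, the map to $\pi_z$ is a polynomial-time reduction.

**Upper bounds.** Order $A$, and let $\Lambda=n^22^{n-2}$. By Lemma 2.1, every IRU-rational function is generated by a staircase with at most $\Lambda$ moves. Allowing moves of length zero, we may assume that it cycles $\Lambda$ times through $A$. So $\rho$ is IRU-rational if and only if there are numbers $\lambda_{i,a}\ge0$, with $\sum_{i=1}^\Lambda\lambda_{i,a}=1$ for each $a$, such that
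$$\rho(D,a)=\sum_{i=1}^\Lambda\lambda_{i,a}\prod_{b\in D\setminus a}\Big(\sum_{i'<i}\lambda_{i',b}+\mathbb 1[b<a]\,\lambda_{i,b}\Big)\qquad\text{for all }a\in D\subseteq A.$$
This existential formula has length $2^{O(n)}$, which is polynomial in the number of entries of $\rho$. The existential theory of the reals is in PSPACE (Canny, 1988). This completes Theorem 3.3.

Finally, we use quantifier elimination (Renegar, 1992). An existential formula with $k$ quantified variables, $l$ free variables and $r$ polynomials of degree at most $d\ge2$ is equivalent to a quantifier-free formula with $(rd)^{O(kl)}$ polynomials of degree $(rd)^{O(k)}$. Here $k,l,r=2^{O(n)}$ and $d=n$. The resulting size is $2^{2^{O(n)}}$, which completes Theorem 3.2. ∎

### A.5 Proofs of Propositions 4.1 and 4.2

The upper bound in Proposition 4.1 follows from Lemma 2.1. For the lower bound, take the largest $r$ at every step in the proof of Lemma A.1. This gives a ruler on $n$ alternatives with at least $(3/2)^{n-1}$ moves. By (R1), every finite representation of its choice function needs an underlying alternative for each move.

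For Proposition 4.2, start from a finite representation. Replace $U_a$ by a uniform draw from its $k$ quantiles of levels $(j-\frac12)/k$, treating repeated values as adjacent underlying alternatives. This creates no ties between aggregates, and it changes the distribution function of $U_a$ by at most $1/(2k)$. Each choice probability is the expectation of a monotone $[0,1]$-valued function of $U_a$, so it also changes by at most $1/(2k)$. Replacing the $n$ utilities one at a time gives the bound. ∎
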